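\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Kato's inequality for several functions]{Kato's inequality for several functions when $Lu$ is a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a uniformly elliptic operator in non-divergence form, with coefficients that are only measurable and may be random. Assume that $Lu_1,\dots,Lu_q$ are measures. We prove that $L\max_i u_i=\sup_{i<j}L\max(u_i,u_j)$ on the set where the $u_i$ coincide. This extends the triple point theorems of Eremenko--Fuglede--Sodin and Tsirelson to every uniformly elliptic It\^o process, in every dimension. In this setting the filtration need not be Brownian, and neither unique continuation nor energy estimates are available. We deduce a Kato identity for vector-valued functions, a triple point theorem for a class of elliptic measures, and a Picard theorem.
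\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec1}

Brezis and Ponce~\cite{BP} extended Kato's inequality to functions whose Laplacian is a measure. In particular, if such a function $u$ is nonnegative, then the diffuse part $(\Delta u)_{\rm d}$ is nonnegative on $[u=0]$. For several functions this gives
\begin{equation}\label{1.1}
\big(\Delta\max_i u_i\big)_{\rm d}\geq\sup_{i<j}\big(\Delta\max(u_i,u_j)\big)_{\rm d}
\quad\mbox{on $[u_1=\dots=u_q]$.}
\end{equation}
Equality in (\ref{1.1}) means that the measure created by taking a maximum always comes from two of the functions.

This equality lies much deeper than the inequality. Eremenko, Fuglede, and Sodin~\cite{EFS} proved it in the plane. The key point is that the harmonic measures of three disjoint domains have no common part; see also Bishop~\cite{Bi}. Bishop conjectured the latter fact in all dimensions, and Tsirelson~\cite{Ts} proved it by showing that a Brownian filtration cannot carry a Walsh Brownian motion with three rays (see also \cite{BEKSY}). Tolsa and Volberg~\cite{TV} later found an analytic proof, based on a blow-up, Caccioppoli's inequality, and the analyticity of harmonic functions.

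We shall establish the equality for the operators
\[
L=\tfrac12\,a_{ij}\partial_{ij}+b_i\partial_i
\]
with no regularity assumption on the coefficients. Neither proof applies to them. Unique continuation fails for $N\geq3$ even with H\"older coefficients \cite{Pl}, solutions need not have bounded variation \cite{LST}, and the filtration may carry a Walsh Brownian motion (Remark~\ref{rem1}).

For measurable coefficients $Lu$ has no distributional meaning, and it is defined through the associated process. On a filtered probability space satisfying the usual conditions, let $X$ be a continuous semimartingale in $\RR^N$, $N\geq1$, with drift $\int b_t\,dt$ and quadratic variation $\int a_t\,dt$. We assume that, for some constant $\Lambda\geq1$,
\begin{equation}\label{1.2}
\Lambda^{-1}I\leq a_t\leq\Lambda I\quad\mbox{and}\quad|b_t|\leq\Lambda.
\end{equation}
We do not assume that $X$ is Markov. Every solution of the martingale problem for measurable coefficients $a(x)$, $b(x)$ obeying these bounds is allowed; such solutions exist \cite{Kr} but need not be unique \cite{Na}.

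Let $\cX$ be the space of Borel functions $u:\RR^N\to\RR$ such that $u(X)$ is a continuous semimartingale. For $u\in\cX$, we denote by $Lu$ the random Radon measure on $(0,\infty)$ given by the finite variation part of $u(X)$. We write $[u=0]$ for the set of times $t$ with $u(X_t)=0$, and likewise for other sets. Relations between random measures are meant almost surely.

If $u$ is smooth, then $Lu=(\frac12a_{ij}\partial_{ij}u+b_i\partial_iu)(X_t)\,dt$. If $X$ is a Brownian motion with an absolutely continuous initial law and $\Delta u$ is a measure, then the quasicontinuous representative of $u$ belongs to $\cX$, and $Lu$ is the additive functional corresponding to $\frac12(\Delta u)_{\rm d}$; see \cite{CJPS,FOT}. Convex functions of elements of $\cX$ belong to $\cX$ \cite{Me}. The counterpart of Kato's inequality is Tanaka's formula \cite[Chapter~VI]{RY}, which yields
\begin{equation}\label{1.3}
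u\in\cX,\ u\geq0\quad\Longrightarrow\quad Lu\geq0\ \mbox{ on $[u=0]$.}
\end{equation}
In fact, $Lu$ restricted to $[u=0]$ is then half the local time of $u(X)$ at $0$.

Our main result is the following:

\begin{theorem}\label{thm1.1}
Assume {\rm(\ref{1.2})}, and let $u_1,\dots,u_q\in\cX$, $q\geq2$. Then,
\begin{equation}\label{1.4}
L\max_iu_i=\sup_{i<j}L\max(u_i,u_j)\quad\mbox{on $[u_1=\dots=u_q]$.}
\end{equation}
\end{theorem}

It can be restated as the absence of triple points:

\begin{theorem}\label{thm1.2}
Assume {\rm(\ref{1.2})}. Let $u_1,u_2,u_3\in\cX$ be nonnegative, with $u_iu_j=0$ for $i\neq j$. Then,
\begin{equation}\label{1.5}
\min(Lu_1,Lu_2,Lu_3)=0\quad\mbox{on $[u_1=u_2=u_3=0]$.}
\end{equation}
\end{theorem}

In particular, no Borel function of $X_t$ is a Walsh Brownian motion with three or more rays in the given filtration.

We argue by blow-up, as in \cite{TV}, but with two different ingredients. The first is a compactness theorem of Krylov--Safonov type for functions which are only known to be almost martingales along one process (Proposition~\ref{prop2.3}). The second is a rigidity property of the limits, in which Hopf's lemma takes the place of unique continuation (Proposition~\ref{prop3.1}).

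For vector-valued functions, Kato's inequality on the zero set becomes an identity involving only two directions:

\begin{corollary}\label{cor1.3}
Assume {\rm(\ref{1.2})}, and let $u\in\cX^m$. There exist predictable processes $\xi,\xi'$ in $\RR^m$, with $|\xi|+|\xi'|=1$, such that for every convex function $\Phi:\RR^m\to\RR$,
\begin{equation}\label{1.6}
L\Phi(u)=\big(\Phi'(0;\xi)+\Phi'(0;\xi')\big)\,L|u|\quad\mbox{on $[u=0]$.}
\end{equation}
\end{corollary}

\noindent
Here, $\Phi'(0;\cdot)$ is the one-sided directional derivative at $0$. The case $A=I$ of the next statement is Tsirelson's theorem on harmonic measure.

\begin{corollary}\label{cor1.4}
Let $A$ be a bounded, measurable, symmetric and uniformly elliptic matrix field on $\RR^N$ such that $\dv A\in L^\infty$. Let $\omega_1,\omega_2,\omega_3$ be the elliptic measures for $\dv(A\nabla\cdot)$ of three disjoint bounded domains. Then, $\min(\omega_1,\omega_2,\omega_3)=0$.
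\end{corollary}

For a symmetric matrix $Q$, let $\cP^-(Q)$ and $\cP^+(Q)$ be the infimum and the supremum of $\tr(aQ)$ over $\Lambda^{-1}I\leq a\leq\Lambda I$. We denote by $\cS(\Omega)$ the class of continuous viscosity solutions of $\cP^-(D^2v)\leq0\leq\cP^+(D^2v)$ in $\Omega$; see \cite{CC}. Lewis~\cite{Le} derived Picard's theorem from the case of harmonic functions in the following by-product of our proof:

\begin{corollary}\label{cor1.5}
Let $f,g\in\cS(\RR^N)$. If $f^+-g^+$ is bounded and $\max(f,g)$ is bounded from below, then $f$ and $g$ are constant.
\end{corollary}

\begin{remark}\label{rem1}
Theorem~\ref{thm1.2} fails for degenerate processes, as a planar Walsh Brownian motion $Z$ with three symmetric rays shows. It also fails if the $u_i$ are allowed to depend on the past of $X$. Indeed, let $W$ be a Brownian motion independent of $Z$, let $s:\RR^2\to[1,2]$ be a Borel injection, and set $X=\int s(Z)\,dW$. Then (\ref{1.2}) holds, and $Z$ can be read from the quadratic variation of $X$.
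\end{remark}

\begin{remark}\label{rem2}
We do not obtain Corollary~\ref{cor1.4} for the elliptic measures of a general operator in non-divergence form. Those are governed by the adjoint equation, to which Proposition~\ref{prop3.1} does not apply.
\end{remark}

\section{Compactness of approximate solutions}\label{sec2}

We call $X$ \emph{admissible} if it is a continuous martingale with $|X_0|\leq1$, stopped at its exit time $\tau$ from $B_5$, and satisfying (\ref{1.2}) with $b=0$ up to $\tau$. Note that $\EE\tau<\infty$. In this section all stopping times are capped at $\tau$, and constants depend only on $N$ and $\Lambda$.

We first recall the estimate of Krylov and Safonov~\cite{KS}. Since $X$ is not Markov, we include its derivation from the analytic theory.

\begin{lemma}\label{lemma2.1}
There exist $c,p>0$ with the following property. Let $X$ be admissible, $S$ a stopping time, $B_\rho(x)\subset B_5$, and $F\subset B_{4\rho/5}(x)$ a compact set. On the event $X_S\in B_{4\rho/5}(x)$,
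\[
\PP\big(X\mbox{ hits $F$ between $S$ and its next exit from }B_\rho(x)\,\big|\,\cF_S\big)\geq c\,\big(|F|/\rho^N\big)^p.
\]
\end{lemma}

\noindent
\textbf{Proof.} By scaling, let $B_\rho(x)=B_1$. Let $F'\subset B_{5/6}$ be a smooth compact neighborhood of $F$. Solve $\cP^-(D^2v)=0$ in $B_1\setminus F'$, with $v=1$ on $F'$ and $v=0$ on $\partial B_1$. The solution is continuous, and it is $C^2$ in $B_1\setminus F'$ by the Evans--Krylov theorem \cite[Chapter~6]{CC}. Hence $v(X)$ is a submartingale until $X$ reaches $F'\cup\partial B_1$. Thus $F'$ is reached first with conditional probability at least $v(X_S)$.

Since $0\leq v\leq1$, we have $\cP^-(D^2v)\leq0$ in all of $B_1$. The weak Harnack inequality \cite[Theorem~4.8]{CC} gives $\inf_{B_{5/6}}v\geq c|F|^p$. Now let $F'$ decrease to $F$ and use the continuity of the paths. \qed

\medskip

An \emph{approximate solution} is a triple $(X,w,M)$, where $X$ is admissible, $w$ is a bounded Borel function such that $w(X)$ is continuous, and $M$ is a bounded continuous martingale. We set
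\[
D=w(X)-M,\qquad D^*_t=\sup_{s\leq t}|D_s|,
\]
and we require that $\EE|M_\tau|\leq1$ and $\EE D^*_\tau\leq1$. The next lemma replaces the local maximum principle. Note that its right-hand side is linear in the error.

\begin{lemma}\label{lemma2.2}
There is a constant $H>0$ such that the following holds for every approximate solution and every stopping time $S$. Let $A=\{|X_S|\leq3,\ |w(X_S)|\geq H\}$, and let $Z$ be the first zero of $w(X)$ after $S$. Then,
\begin{equation}\label{2.1}
\EE\big[|w(X_S)|;A\big]\leq10\,\EE\big[D^*_Z;A\big].
\end{equation}
\end{lemma}

\noindent
\textbf{Proof.} By the inequalities of Doob and Chebyshev, $\PP(\sup|w(X)|>y)\leq4/y$. Applying Lemma~\ref{lemma2.1} in $B_5$ to compact subsets of $\{|w|>y\}\cap B_4$, we get
\[
\big|\{|w|>y\}\cap B_4\big|\leq Cy^{-1/p},\quad\forall y>0.
\]
A second use of Lemma~\ref{lemma2.1} gives constants $c_1,C_1$ with the following property. If $T$ is a stopping time, $\rho>0$ is $\cF_T$-measurable and $B_\rho(X_T)\subset B_4$, then
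\begin{equation}\label{2.2}
\PP\big(X\mbox{ visits }\{|w|\leq C_1\rho^{-Np}\}\mbox{ after $T$, before leaving }B_\rho(X_T)\,\big|\,\cF_T\big)\geq c_1.
\end{equation}
Indeed, choose from a countable family a ball $B_{\rho'}(x')\subset\subset B_\rho(X_T)$ with $\rho'\geq\rho/2$ and $X_T\in B_{\rho'/2}(x')$. If $C_1$ is large, the set $\{|w|\leq C_1(2\rho')^{-Np}\}$ fills at least half of $B_{\rho'/2}(x')$.

Fix $\kappa\in(0,1)$ such that $(1-\kappa)^{-Np/2}(1-c_1/25)\leq1$, and set
\[
H_0=4C_1\kappa^{-Np},\qquad H=5H_0,\qquad\psi(x)=H_0(4-|x|)^{-Np}.
\]
Where $|D_S|\geq|M_S|/4$, we have $|w(X_S)|\leq5D^*_Z$. By symmetry, it remains to consider $A'=A\cap\{|D_S|<M_S/4\}$. On $A'$,
\begin{equation}\label{2.3}
|w(X_S)|\leq\tfrac54M_S\quad\mbox{and}\quad M_S\geq4H_0\geq4\psi(X_S).
\end{equation}
Let $R$ be the first time after $S$ at which $|D|\geq M/4$. Since $|D|=|M|$ at a zero of $w(X)$, we have $R\leq Z$.

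On $A'$ we define stopping times $S_0=S\leq S_1\leq\dots$ as follows. If $S_n=R$ or $M_{S_n}\leq\psi(X_{S_n})$, we stop and set $\nu=n$. Otherwise, let $\rho_n=\kappa(4-|X_{S_n}|)$, and let $S_{n+1}$ be the first time $t\geq S_n$ such that
\[
|X_t-X_{S_n}|=\rho_n,\quad\mbox{or}\quad M_t=\tfrac12M_{S_n},\quad\mbox{or}\quad t=R.
\]
Since $M$ is bounded, both $\rho_n$ and $M_{S_n}$ stay away from zero for $n<\nu$. The paths are continuous on $[0,\tau]$, so $\nu<\infty$.

\smallskip
\noindent
\textbf{Claim.} The sequence $\Theta_n=\big(M_{S_n}\psi(X_{S_n})\big)^{1/2}\chi_{\{S_n<R\}}$, stopped at $\nu$, is a supermartingale on $A'$.

\smallskip
Let $n<\nu$ and $\theta=(M_{S_{n+1}}/M_{S_n})\chi_{\{S_{n+1}<R\}}$. Then $\theta\geq0$ and $\EE[\theta\,|\,\cF_{S_n}]\leq1$. Suppose that the event in (\ref{2.2}) occurs, with $T=S_n$ and $\rho=\rho_n$, and let $t$ be the time of a visit. Then
\[
w(X_t)\leq\tfrac14\psi(X_{S_n})<\tfrac14M_{S_n}.
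\]
Hence either $t\geq R$ or $M_t<M_{S_n}/3$. In both cases $\theta\leq1/2$. Since $2\sqrt\theta=1+\theta-(1-\sqrt\theta)^2$, we obtain
\[
\EE\big[\sqrt\theta\,\big|\,\cF_{S_n}\big]\leq1-c_1/25.
\]
On the other hand, $\psi(X_{S_{n+1}})\leq(1-\kappa)^{-Np}\psi(X_{S_n})$. The claim follows from the choice of $\kappa$.

\smallskip
At the final step, either $M_{S_\nu}\leq4D^*_Z$ or $M_{S_\nu}\leq\Theta_\nu$. By (\ref{2.3}), $\Theta_0\leq M_S/2$. Therefore,
\[
\EE[M_S;A']=\EE[M_{S_\nu};A']\leq4\,\EE[D^*_Z;A']+\tfrac12\EE[M_S;A'].
\]
Together with (\ref{2.3}), this gives (\ref{2.1}). \qed

\medskip

The proof of the following result adapts the half-relaxed limits of Barles and Perthame~\cite{BaP}: we retain only those values that the processes see with non-negligible probability.

\begin{proposition}\label{prop2.3}
Let $(X^k,w_k,M^k)$ be approximate solutions such that $\eps_k=\EE D^{k*}_\tau\to0$. Along a subsequence, there exists $v\in\cS(B_3)$ such that, for every $r<3$,
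\begin{equation}\label{2.4}
\sup\big\{|w_k(X^k_t)-v(X^k_t)|\,:\,|X^k_t|\leq r\big\}\to0\quad\mbox{in probability.}
\end{equation}
\end{proposition}

\noindent
\textbf{Proof.} We write $Y=w_k(X^k)$ and drop the index $k$ from processes and stopping times. Pass to a subsequence so that, for each $O$ in a countable base of open sets of $B_3\times\RR$, the probability that $(X,Y)$ visits $O$ converges. Let $\Gamma$ be the set of points all of whose basic neighborhoods have a positive limit. Then $\Gamma$ is relatively closed. Any compact subset of $(B_3\times\RR)\setminus\Gamma$ is visited with probability tending to $0$.

By Lemma~\ref{lemma2.2}, the set $\{|x|\leq3,\ |y|\geq H\}$ is visited with probability at most $10\eps_k/H$. Thus $\Gamma\subset B_3\times[-H,H]$. By Lemma~\ref{lemma2.1}, each ball in $B_3$ is visited by $X$ with probability bounded from below. Hence $\Gamma$ projects onto $B_3$. The functions
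\[
v^*(x)=\max\{y:(x,y)\in\Gamma\},\qquad v_*(x)=\min\{y:(x,y)\in\Gamma\}
\]
are therefore well defined, and they are upper and lower semicontinuous, respectively.

We record two facts. First, let $K\subset B_3$ be compact and let $\varphi\in C(K)$, with $\varphi\geq v^*$ on $K$. For $\delta>0$, the set $\{x\in K,\ |y|\leq H,\ y\geq\varphi(x)+\delta\}$ is compact and misses $\Gamma$. Using (\ref{2.1}) for the values $|y|\geq H$, we obtain, for any stopping times $S'$,
\begin{equation}\label{2.5}
\EE\big[(Y_{S'}-\varphi(X_{S'}))^+;X_{S'}\in K\big]\to0.
\end{equation}
The symmetric statement holds for $v_*$.

Second, let $(x,y)\in\Gamma$ and let $\delta>0$ be small. Let $A$ be the event that $(X,Y)$ enters the closed $\delta$-neighborhood of $(x,y)$, and let $S$ be the entrance time. Then $\liminf\PP(A)>0$. For any stopping times $S'\geq S$ we have $|\EE[Y_{S'}-Y_S;A]|\leq2\eps_k$, so that
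\begin{equation}\label{2.6}
\limsup_{k\to\infty}\big|\EE[Y_{S'}\,|\,A]-y\big|\leq\delta.
\end{equation}

\smallskip
\noindent
\textbf{Claim.} $v^*=v_*$.

\smallskip
Let $\overline B_\rho(z)\subset B_3$, and let $\alpha=\min v_*$ and $\beta=\max v^*$ on this ball. By symmetry we may assume that, for infinitely many $k$, there is a compact set
\[
F_k\subset\{w_k\leq(\alpha+\beta)/2\}\cap B_{\rho/2}(z)\quad\mbox{with}\quad|F_k|\geq|B_{\rho/2}|/3.
\]
Take $(x,y)\in\Gamma$ with $|x-z|\leq\rho/2$. Let $S'$ be the first time after $S$ at which $X$ reaches $F_k\cup\partial B_\rho(z)$. By Lemma~\ref{lemma2.1}, $Y_{S'}\leq(\alpha+\beta)/2$ with probability at least $c$, given $A$. We use (\ref{2.5}) with $\varphi=\beta$, then (\ref{2.6}), and let $\delta\to0$. This gives $y\leq\beta-c(\beta-\alpha)/2$. Thus $\max v^*-\min v_*$ decreases by a fixed factor when the radius is halved. The claim follows.

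\smallskip
Hence $\Gamma$ is the graph of a continuous function $v$, and (\ref{2.4}) holds. Suppose that $\cP^+(D^2v)\geq0$ fails at some point $x$. There are then a ball $K=\overline B_\rho(x)\subset B_3$, a smooth function $\varphi$ and $\gamma>0$ such that
\[
\varphi(x)=v(x),\qquad\cP^+(D^2\varphi)\leq0\ \mbox{ in $K$},\qquad v\leq\varphi-\gamma\ \mbox{ on $\partial K$.}
\]
Take $y=v(x)$, and let $S'$ be the first time after $S$ at which $X\in\partial K$. The process $\varphi(X)$ is a supermartingale between $S$ and $S'$. By (\ref{2.5}) and (\ref{2.6}),
\[
v(x)-\delta\leq\max_{\overline B_\delta(x)}\varphi-\gamma,
\]
which is false for small $\delta$. In the same way, $\cP^-(D^2v)\leq0$. \qed

\section{Rigidity of solutions with three phases}\label{sec3}

In the application, $f$ and $g$ below are the limits of $u_1-u_2$ and $u_1-u_3$. The comparison with a barrier at a touching ball is modeled on Caffarelli's analysis of regular free boundary points; see \cite[Chapter~11]{CS}.

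\begin{proposition}\label{prop3.1}
Let $B$ be a ball, and let $f,g\in\cS(B)$ satisfy
\begin{equation}\label{3.1}
f^+=g^+\quad\mbox{and}\quad f^-g^-=0\quad\mbox{in $B$.}
\end{equation}
Then, either $f>0$ in $B$ or $f\leq0$ in $B$. In particular, if $f$ and $g$ have a common zero, then $f=g=0$ in $B$.
\end{proposition}

\noindent
\textbf{Proof.} The last assertion follows from the first one and the strong maximum principle. Suppose that $\{f>0\}$ is neither empty nor equal to $B$. It then contains a ball $B'=B_R(x_0)\subset\subset B$ with a point $z\in\partial B'$ such that $f(z)=0$. We have $f=g$ in $\overline{B'}$. Let $n$ be the outer normal to $B'$ at $z$. By Hopf's lemma,
\begin{equation}\label{3.2}
f(z-tn)=g(z-tn)\geq ct\quad\mbox{for small $t>0$.}
\end{equation}
In this proof, constants may depend on $f$, $g$ and $B'$, but not on the radius $r$ below.

Let $\varphi(x)=R^{-m}-|x-x_0|^{-m}$, with $m=N\Lambda^2$. Outside $B'$ we have $\cP^+(D^2\varphi)\leq0$, and $\varphi$ is comparable to $\dist(\cdot,B')$ near $\partial B'$. The functions $f^-$ and $g^-$ are subsolutions for $\cP^+$ and vanish on $\overline{B'}$. By comparison in a thin annulus around $B'$, they are bounded there by $C\varphi$. For small $r$, set $U_r=B_r(z)\setminus\overline{B'}$ and
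\[
\beta(r)=\sup_{U_r}\frac{f^-}{\varphi},\qquad\gamma(r)=\sup_{U_r}\frac{g^-}{\varphi}.
\]
These quantities are finite and nondecreasing in $r$.

\smallskip
\noindent
\textbf{Claim.} There exists $c>0$ such that $\beta(r/4)\gamma(r/4)\leq(1-c)\beta(r)\gamma(r)$ for all small $r$.

\smallskip
By (\ref{3.1}), one of the two negative parts, say $f^-$, vanishes on at least half of $B_{r/8}(z+rn/2)$. The function $h=\beta(r)\varphi-f^-$ is nonnegative in $U_r$ and satisfies $\cP^-(D^2h)\leq0$. Moreover, $h\geq c\beta(r)r$ on half of that ball. The weak Harnack inequality, applied along chains of a bounded number of balls, gives
\[
h\geq c\beta(r)r\quad\mbox{on }\{y\in\overline B_{3r/4}(z):\dist(y,B')\geq r/8\}.
\]
Let $x\in U_{r/4}$, and let $x'$ be its projection on $\partial B'$. Consider the ball of radius $r/4$ that touches $B'$ from the outside at $x'$. It is contained in $U_r$, and $x$ lies on the segment joining $x'$ to its center. The last estimate holds on the concentric ball of radius $r/8$. Hopf's radial barrier in the annulus between the two balls yields
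\[
h(x)\geq c\beta(r)\dist(x,B')\geq c\beta(r)\varphi(x).
\]
Hence $\beta(r/4)\leq(1-c)\beta(r)$, which proves the claim.

\smallskip
By the claim and monotonicity, one of $\beta$, $\gamma$ tends to $0$ as $r\to0$. Say it is $\beta$. The function $f+C\beta(r)r$ is nonnegative in $B_r(z)$, and $f(z)=0$. Harnack's inequality gives
\[
\sup_{B_{r/2}(z)}f\leq C\beta(r)r=o(r).
\]
This contradicts (\ref{3.2}). \qed

\section{Proofs of Theorems~\ref{thm1.1} and~\ref{thm1.2}}\label{sec4}

The two previous sections lead to the following interior estimate. It says that a local time shared by three phases is small away from the boundary.

\begin{proposition}\label{prop4.1}
For every $\eta>0$, there exists $C_\eta=C(\eta,N,\Lambda)$ with the following property. Let $X$ be admissible. Let $u=(u_1,u_2,u_3)$ be bounded and Borel, with $u_i\geq0$ and $u_iu_j=0$ for $i\neq j$. Assume that $u(X)$ is continuous and $u(X_0)=0$. Let $K$ be a bounded, continuous, adapted, nondecreasing process such that $dK$ is carried by $[u=0]$. Let $M^1,M^2,M^3$ be bounded continuous martingales. Assume that $K_0=M^i_0=0$, and set
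\[
J_t=\max_i\,\sup_{s\leq t}\big|u_i(X_s)-M^i_s-K_s\big|.
\]
Then,
\begin{equation}\label{4.1}
\EE\int_0^\tau\chi_{\{|X|\leq1\}}\,dK\leq\eta\,\EE K_\tau+C_\eta\,\EE J_\tau.
\end{equation}
\end{proposition}

\noindent
\textbf{Proof.} Suppose not. By homogeneity, there is a sequence of such data, whose index $k$ we omit, with
\begin{equation}\label{4.2}
\EE K_\tau=\tfrac14,\qquad\EE J_\tau\to0,\qquad\EE\int_0^\tau\chi_{\{|X|\leq1\}}\,dK\geq\tfrac\eta4.
\end{equation}
We have $\EE u_i(X_\tau)\leq\frac14+\EE J_\tau$. Hence, for $j=2,3$ and large $k$, the triple $(X,u_1-u_j,M^1-M^j)$ is an approximate solution, with $D^*\leq2J$. Let $f,g\in\cS(B_3)$ be the two limits given by Proposition~\ref{prop2.3}.

The functions $u_1-u_2$ and $u_1-u_3$ satisfy (\ref{3.1}). Every ball in $B_3$ is visited with probability bounded from below, so (\ref{2.4}) shows that $f$ and $g$ satisfy (\ref{3.1}) as well. Taking $t=0$ in (\ref{2.4}), we see that $f$ and $g$ have a common zero in $\overline B_1$. By Proposition~\ref{prop3.1}, $f=g=0$.

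We now split the path into passages. Let $\sigma_1=0$. Let $S_l$ be the first time after $\sigma_l$ at which $|X|=2$. Let $\sigma_{l+1}$ be the first time after $S_l$ at which $|X|\leq1$ and $u(X)=0$. All these times are capped at $\tau$. Set $A_l=\{\sigma_l<\tau\}$. Since $|X|^2$ is a submartingale,
\begin{equation}\label{4.3}
\PP(A_{l+1}\,|\,\cF_{\sigma_l})\leq\frac{25-4}{25-1}\,\chi_{A_l}=\frac78\,\chi_{A_l}.
\end{equation}
Since $dK$ is carried by $[u=0]$,
\[
\int_0^\tau\chi_{\{|X|\leq1\}}\,dK\leq\sum_l(K_{S_l}-K_{\sigma_l}).
\]
Let $w=u_1-u_2$, so that $u_1\leq|w|$. The first zero of $w(X)$ after $S_l$ occurs no later than $\sigma_{l+1}$. By optional stopping and Lemma~\ref{lemma2.2},
\begin{align*}
\EE[K_{S_l}-K_{\sigma_l}]&\leq\EE\big[|w(X_{S_l})|;A_l\big]+2\,\EE[J_{\sigma_{l+1}};A_l]\\
&\leq\EE\big[\min(|w(X_{S_l})|,H);A_l\big]+22\,\EE[J_{\sigma_{l+1}};A_l].
\end{align*}
For each $l$, the first term tends to $0$ as $k\to\infty$, because $f=0$. By (\ref{4.3}) it is at most $H(7/8)^{l-1}$. Hence its sum over $l$ tends to $0$.

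For the second term, set $e_l=\EE[J_{\sigma_l};A_l]$ and $d_l=\EE[J_{\sigma_{l+1}}-J_{\sigma_l}]$. Then $e_1=0$ and $\sum d_l\leq\EE J_\tau$. By (\ref{4.3}), $e_{l+1}\leq\frac78e_l+d_l$. Thus,
\[
\sum_l\EE[J_{\sigma_{l+1}};A_l]\leq\sum_l(e_l+d_l)\leq9\,\EE J_\tau\to0.
\]
This contradicts (\ref{4.2}). \qed

\medskip
\noindent
\textbf{Proof of Theorem~\ref{thm1.2}.} By (\ref{1.3}), the minimum in (\ref{1.5}) is nonnegative. Suppose that it is nonzero with positive probability. We write $u=(u_1,u_2,u_3)$. If two semimartingales agree on an open set of times, then so do the increments of their finite variation parts. We may therefore replace $u_i$ by $\min(u_i,1)$.

\smallskip
\noindent
\emph{Step 1: removing the drift.} Let $\zeta$ be the exit time of $X$ from $B_R$. For large $R$, the minimum in (\ref{1.5}) charges $\{t<\zeta,\ |X_t|<R-1\}$ with positive probability. Let $\mathcal E$ be the Girsanov density that removes the drift of $X$, stopped at $\zeta$. Under $\mathcal E_t\PP$, the stopped process $X$ is a martingale on $[0,t]$. By ellipticity, $\EE[\mathcal E_t;\zeta>t]\leq C/t$. Hence $\EE\mathcal E_\zeta=1$, and $\mathcal E_\zeta\PP$ is a probability equivalent to $\PP$. Local times are not affected by such a change. We may thus assume that $b=0$ up to $\zeta$.

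\smallskip
\noindent
\emph{Step 2: making the three measures almost equal.} Let $\lambda=\sum_i|Lu_i|$, and write $Lu_i=h_i\lambda$ with $h_i$ predictable and bounded. By assumption, the predictable set
\[
G_0=\{0<t<\zeta,\ |X_t|<R-1,\ u(X_t)=0,\ \min_ih_i>0\}
\]
satisfies $\EE\lambda(G_0)>0$. Choose $(c_1,c_2,c_3)\in(0,\infty)^3$ in the essential range of $(h_1,h_2,h_3)$ on $G_0$. Divide $u_i$ and $h_i$ by $c_i$, keeping $\lambda$ unchanged. Let $C_0$ be a common bound for the new $u_i$ and $|h_i|$.

Let $\delta>0$. Let $T$ be the minimum of $\zeta$ and of the first time at which $\lambda((0,t])=n$. This time is predictable. For large $n$, the set
\[
G=G_0\cap\{t<T,\ \max_i|h_i-1|\leq\delta\}
\]
satisfies $\mu:=\EE\lambda(G)>0$. Denoting by $\delta_T$ the unit mass at $T$, define
\[
dK=\chi_G\,\lambda,\qquad V=\max_i|h_i-\chi_G|\,\chi_{(0,T]}\,\lambda+C_0\,\delta_T.
\]
The formula $m(\cdot)=\EE\big[(\chi_{(0,T]}\lambda+\delta_T)(\cdot)\big]$ defines a finite measure on the predictable $\sigma$-field. Hence there is a finite union $\Pi$ of sets $A\times(s,t]$, with $A\in\cF_s$, such that $m(\Pi\bigtriangleup G)\leq\delta\mu$. Consequently,
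\begin{equation}\label{4.4}
\EE\int_{\Pi^c}dK\leq\delta\mu\quad\mbox{and}\quad\EE V(\Pi)\leq(1+C_0)\delta\mu.
\end{equation}

\smallskip
\noindent
\emph{Step 3: covering.} For $0<r<1/6$, consider the points $x_\alpha$ of a translate of the lattice $11r\mathbb Z^N$ such that $B_{5r}(x_\alpha)\subset B_R$. Let $I_r=\bigcup_\alpha\overline B_r(x_\alpha)$. By averaging, we may choose the translate so that
\begin{equation}\label{4.5}
\EE\int\chi_{I_r}(X)\,dK\geq c_N\mu,\quad\mbox{where $c_N=|B_1|/11^N$.}
\end{equation}
Let $\tau_0=0$. Let $\sigma_j$ be the first time after $\tau_{j-1}$ at which $X\in I_r$ and $u(X)=0$. Let $\tau_j$ be the subsequent exit time from the ball $B_{5r}(x_\alpha)$ containing $X_{\sigma_j}$. The intervals $[\sigma_j,\tau_j]$ are disjoint, and they cover all times at which $X\in I_r$ and $u(X)=0$. We call such an interval \emph{active} if $\sigma_j<T$ and $\sigma_j\in\Pi$. In this case $\tau_j\leq\zeta$. Let $W_r$ be the union of the active intervals.

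Fix $j$ and $\alpha$. We condition on the event that the $j$-th interval is active and starts in $\overline B_r(x_\alpha)$; this event belongs to $\cF_{\sigma_j}$. The process $(X_{\sigma_j+r^2t}-x_\alpha)/r$, stopped on leaving $B_5$, is admissible. We apply Proposition~\ref{prop4.1} to the increments of $K$ and of the martingale parts of $u_i(X)$ stopped at $T$. These martingales are bounded, because $u$, $h_i$ and $\lambda((0,T])$ are. For $t\in[\sigma_j,\tau_j]$, the error in the $i$-th component is
\[
\int_{\sigma_j}^{t\wedge T}(h_i-\chi_G)\,d\lambda+u_i(X_t)-u_i(X_{t\wedge T}).
\]
Its absolute value is at most $V([\sigma_j,\tau_j])$. Summing (\ref{4.1}) over $j$ and $\alpha$, we obtain
\begin{equation}\label{4.6}
\EE\int_{W_r}\chi_{I_r}(X)\,dK\leq\eta\mu+C_\eta\,\EE V(W_r).
\end{equation}

\smallskip
\noindent
\emph{Step 4: conclusion.} Let $r\to0$ along a sequence. Almost surely $X$ is not constant on any interval. Hence the maximal length of the intervals $[\sigma_j,\tau_j]$ with $\sigma_j<T$ tends to $0$. Since $\chi_\Pi$ is left continuous in time, each $t$ has the following properties for small $r$. If $t\notin\Pi$, then $t\notin W_r$. If $t\in\Pi\cap G$ and $X_t\in I_r$, then $t\in W_r$. By Fatou's lemma and (\ref{4.4})--(\ref{4.6}),
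\[
c_N\mu-\delta\mu\leq\eta\mu+C_\eta(1+C_0)\delta\mu.
\]
Since $C_0$ does not depend on $\delta$, this is false for $\eta=c_N/2$ and small $\delta$. \qed

\medskip
\noindent
\textbf{Proof of Theorem~\ref{thm1.1}.} Let $q\geq3$ and $v_k=\max_iu_i-\max_{i\neq k}u_i$. These functions belong to $\cX$, are nonnegative, and satisfy $v_kv_l=0$ for $k\neq l$. They all vanish on $[u_1=\dots=u_q]$. By (\ref{1.3}) and Theorem~\ref{thm1.2}, $\min_kLv_k=0$ on this set. In other words,
\[
L\max_iu_i=\sup_kL\max_{i\neq k}u_i\quad\mbox{on $[u_1=\dots=u_q]$.}
\]
Identity (\ref{1.4}) follows by induction on $q$. Conversely, for functions as in Theorem~\ref{thm1.2}, each maximum is a sum, and (\ref{1.4}) reduces to (\ref{1.5}). \qed

\section{Proofs of the corollaries}\label{sec5}

\noindent
\textbf{Proof of Corollary~\ref{cor1.3}.} All measures in this proof are restricted to $[u=0]$. Let $\sigma=L|u|\geq0$. Let $\mathcal H$ be the space of differences of convex, positively $1$-homogeneous functions on $\RR^m$. It is a vector lattice, and it is dense in $C(S^{m-1})$. By (\ref{1.3}), the linear map $h\mapsto Lh(u)$ is positive on $\mathcal H$. In particular, $|Lh(u)|\leq\sigma\max_{S^{m-1}}|h|$. Take densities with respect to $\sigma$ on a countable dense $\mathbb Q$-subspace of $\mathcal H$. The Riesz representation theorem then gives a predictable family of probability measures $\nu_t$ on $S^{m-1}$ such that
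\begin{equation}\label{5.1}
Lh(u)=\Big(\int h\,d\nu_t\Big)\sigma,\quad\forall h\in\mathcal H.
\end{equation}

Consider the functions $(e\cdot y-c|y|)^+\in\mathcal H$, with $e\in\mathbb Q^m$ and $c\in\mathbb Q$. If three of them have disjoint positivity sets, then by Theorem~\ref{thm1.2} one of their $\nu_t$-integrals vanishes, for $\sigma$-a.e.\ $t$. There are only countably many such triples. Hence the support of $\nu_t$ has at most two points, for $\sigma$-a.e.\ $t$. Write $\nu_t=\theta\delta_e+(1-\theta)\delta_{e'}$, ordering the points lexicographically, and set $\xi=\theta e$ and $\xi'=(1-\theta)e'$.

Finally, let $\Phi$ be convex and $h=\Phi'(0;\cdot)\in\mathcal H$. Given $\eps>0$, we have
\[
h(y)\leq\Phi(y)-\Phi(0)\leq h(y)+\eps|y|\quad\mbox{for $y$ near $0$.}
\]
By (\ref{1.3}) and the local character of $L$, it follows that $0\leq L\Phi(u)-Lh(u)\leq\eps\sigma$. Letting $\eps\to0$ and using (\ref{5.1}), we get (\ref{1.6}). \qed

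\medskip
\noindent
\textbf{Proof of Corollary~\ref{cor1.4}.} Let $X$ be the symmetric diffusion generated by $\dv(A\nabla\cdot)$, started from a law with positive density. We use Fukushima's decomposition \cite[Chapter~5]{FOT}. Applied to the coordinates, it shows that $X$ satisfies (\ref{1.2}), with $a_t=2A(X_t)$ and $b_t=\dv A(X_t)$. It also shows the following. Let $u\in H^1(\RR^N)$ be quasicontinuous, with $\dv(A\nabla u)=\nu-\nu'$, where $\nu,\nu'$ are nonnegative measures in $H^{-1}$. Then $u\in\cX$ and $Lu=dK^\nu-dK^{\nu'}$. Here $K^\nu$ is the additive functional with Revuz measure $\nu$.

Let $\Omega_i$ be the three domains. Take $f_i\in C_0^\infty(\Omega_i)$ with $f_i\geq0$ and $f_i\not\equiv0$. Let $u_i\in H^1_0(\Omega_i)$ solve $-\dv(A\nabla u_i)=f_i$ in $\Omega_i$, and extend it by zero. Then $u_i>0$ in $\Omega_i$, and
\[
\dv(A\nabla u_i)=\nu_i-f_i\quad\mbox{in $\RR^N$},\qquad\mbox{where }\nu_i=\int\omega_i^x\,f_i(x)\,dx.
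\]
By Harnack's inequality, $\nu_i$ is comparable to $\omega_i$. The restriction of $Lu_i$ to $[u_i=0]$ is $dK^{\nu_i}$. If $\nu=\min_i\nu_i$, then $dK^\nu\leq dK^{\nu_i}$ for each $i$. Theorem~\ref{thm1.2} gives $K^\nu=0$, that is, $\nu=0$. \qed

\medskip
\noindent
\textbf{Proof of Corollary~\ref{cor1.5}.} By Harnack's inequality, an element of $\cS(\RR^N)$ that is bounded on one side is constant. It therefore suffices to show that $f$ is constant. If it is not, then $f$ is unbounded from above and has a zero.

We use the lemma of Lewis~\cite{Le}. It applies to any continuous $f$ such that the functions $c\pm f$ satisfy a uniform Harnack inequality on the balls where they are nonnegative. It provides a constant $C$ and balls $B_{r_k}(x_k)$ such that
\[
f(x_k)=0,\qquad m_k:=\sup_{B_{r_k}(x_k)}f\to\infty,\qquad\sup_{B_{2r_k}(x_k)}f\leq Cm_k.
\]
The functions $f(x_k+r_k\,\cdot)/m_k$ and $g(x_k+r_k\,\cdot)/m_k$ are uniformly bounded from above in $B_2$, and their maxima on $\overline B_1$ tend to $1$. By the Harnack and H\"older estimates \cite[Chapter~4]{CC}, a subsequence converges locally uniformly to functions $F,G\in\cS(B_2)$. These satisfy (\ref{3.1}), while $F(0)=0$ and $\max_{\overline B_1}F=1$. This contradicts Proposition~\ref{prop3.1}. \qed

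\end{document}
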